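# Hirota–Kimura type discretizations for arbitrary pairs of three-dimensional Lie–Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hone and Petrera proved that Kahan's method gives algebraically integrable maps for six bi-Hamiltonian flows built from pairs of three-dimensional Lie–Poisson algebras. Celledoni et al. later enlarged this class. We treat all pairs, in any relative position, and give necessary and sufficient conditions for the Kahan map to have two rational integrals and for it to have zero algebraic entropy. The integrable maps include a new infinite family. All maps of positive entropy have dynamical degree at least $1.839\ldots$, and this bound is sharp. We compute the dynamical degree exactly whenever one of the two algebras is simple. In particular, the map $d\mathcal E_9$ of Hone and Petrera has entropy $\log 3$ for every rational parameter $\xi\ne0,\pm1$, as their numerical work suggested. The classification also decides Halburd's Diophantine test for all these maps.

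## 1. Introduction

Discretizing an integrable flow usually destroys its integrals. Kahan's method [15], found independently by Hirota and Kimura [13], often avoids this. For a homogeneous quadratic vector field $V$ on $\mathbb C^3$, with polarization $V(\cdot,\cdot)$, it reads
$$\tilde{\mathbf x}-\mathbf x=2\epsilon\,V(\mathbf x,\tilde{\mathbf x}).\tag{1}$$
This defines a birational map $f:\mathbf x\mapsto\tilde{\mathbf x}$ of degree at most three, whose inverse is obtained by changing the sign of $\epsilon$.

Motivated by a conjecture in [19], Hone and Petrera [14] applied (1) to flows that Gümral and Nutku [11] had associated with pairs of three-dimensional Lie algebras. For six flows $\mathcal E_1,\dots,\mathcal E_6$ they found two rational integrals and a pair of deformed Lie–Poisson brackets. They also studied
$$\mathcal E_7:\quad \dot x=-x^2,\quad \dot y=-\xi xy,\quad \dot z=2\xi y^2+xz,$$
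$$\mathcal E_8:\quad \dot x=-x^2,\quad \dot y=-x(x+y),\quad \dot z=2y(x+y)+xz,$$
$$\mathcal E_9:\quad \dot x=-xz,\quad \dot y=-\xi yz,\quad \dot z=x^2+\xi y^2.$$
They solved the maps $d\mathcal E_7$ and $d\mathcal E_8$ in gamma and digamma functions. For $d\mathcal E_9$, their computations of heights pointed to entropy $\log3$ for generic $\xi$.

The closest later result is due to Celledoni, McLachlan, McLaren, Owren and Quispel [5]; see also [6]. It gives integrability for any homogeneous quadratic Hamiltonian on seven of the three-dimensional Lie algebras. Discrete Darboux polynomials [7] produce further integrals in examples. These results are sufficient conditions, and they leave out the algebras $A_{3,2}$, $A_{3,5}$ and $A_{3,7}$. Zander [21] obtained necessary conditions for a family of planar flows, but we know of no such classification for the present class.

Our aim is to settle the question for every pair of algebras. The main step concerns a family of cubic maps containing $d\mathcal E_9$. Each of them acts linearly on an invariant quadric, and this lets us follow all their singularities exactly.

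Section 2 gives normal forms for the flows, and section 3 states the classification. Sections 4 and 5 prove it, for zero and positive entropy respectively. Section 6 treats the Diophantine test, and section 7 contains concluding remarks. An algebraic lemma is deferred to the Appendix.

## 2. Bi-Hamiltonian flows related to pairs of three-dimensional Lie algebras

A Lie–Poisson structure on $\mathbb C^3$ corresponds to a one-form $\alpha$ with linear coefficients such that $\alpha\wedge d\alpha=0$. Two such forms with $\alpha\wedge\beta\neq0$ define a quadratic flow $V$ by
$$V\lrcorner\,(dx\wedge dy\wedge dz)=\alpha\wedge\beta .$$
Locally $\alpha=\phi\,dH$ and $\beta=\psi\,dK$, so $V=\phi\psi\,\nabla H\times\nabla K$ is bi-Hamiltonian. This is the construction of [11, 14], with no restriction on the relative position of the two structures. Constant factors in $V$ can be absorbed by rescaling the variables.

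Suppose $d\alpha\ne0$, and let $\partial_z$ span its kernel. Then $\alpha(\partial_z)=0$, and $\alpha$ involves only the remaining coordinates $u=(x,y)$:
$$\alpha=\det(Mu,du),\qquad \operatorname{tr}M\ne0 .$$
Writing $\beta=\beta_z\,dz+\beta_u$, we obtain
$$\dot u=\beta_z\,Mu,\qquad \dot z=-\beta_u(Mu).\tag{2}$$

Call a $2\times2$ matrix *wild* if it is not scalar and has nonzero trace and determinant. Call $\alpha$ *wild* if it is not closed and $M$ is wild, and *tame* otherwise. The wild algebras are $A_{3,2}$, $A_{3,5}$ and $A_{3,7}$. Up to a linear change, a tame form is closed, or $x\,dy$, or $x\,dy-y\,dx$.

A nonzero linear form $\ell(u)$ is an *eigenform* if $\ell(Mu)$ is a multiple of $\ell(u)$. Otherwise it is *cyclic*, and then it vanishes on no eigenvector of $M$.

Two families will be needed:
$$\dot x=-x^2,\qquad \dot y=-x(\xi y+c_1x),\qquad \dot z=-x(\eta z+c_2x),\tag{3}$$
$$\dot u=zMu,\qquad \dot z=\ell(u)\big(\gamma z+\delta\ell(u)\big),\qquad M\text{ wild},\ \ \ell\text{ an eigenform},\ \ \gamma\delta=0.\tag{4}$$

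**Lemma 1.** *If $\alpha$ is wild, then $V$ is linearly equivalent to a flow of one of the following types.*

- **I.** $\dot x=\dot y=0$.
- **II.** *The system* (3), *or $\mathcal E_7$ with $\xi\ne0,\pm1$, or $\mathcal E_8$.*
- **III.** $\dot u=\ell(u)Mu$, $\dot z=z\,n(u)+r(u)$, *with $\ell$ cyclic, $n$ linear and $r$ quadratic.*
- **IV.** $\dot u=zMu$, $\dot z=-dK_0(Mu)$, *where $\beta=d\big(\frac12z^2+K_0(u)\big)$.*
- **V.** $\dot u=zMu$, $\dot z=\big(\gamma z+\delta\ell(u)\big)\ell(Mu)$, *with $\gamma\ne0$ and $\ell\ne0$.*

**Proof:** We use (2). If $\beta_z=0$ we have type I, so assume $\beta_z\neq0$. If $\beta$ is not closed, it involves only a two-dimensional space $E$ of linear forms. This space contains $\beta_z$ and meets the forms in $u$ in a line.

Suppose first that $\beta_z=\ell(u)$. If $\ell$ is cyclic we have type III. Otherwise take $\ell=x$, and scale $M$ so that the first two equations are those of (3). There are two cases.

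- If $\beta$ is not closed, then $E=\langle x,z\rangle$ for a suitable $z$, and we get (3).
- If $\beta$ is closed, a shift of $z$ gives $\beta=d(xz+\kappa y^2)$. For $\kappa=0$ we get (3). For $\kappa\ne0$ we get $\mathcal E_7$ or $\mathcal E_8$, according as $M$ is diagonalizable or not.

If $\beta_z$ depends on $z$, we may take $\beta_z=z$. A closed $\beta$ gives type IV. Otherwise $E=\langle\ell,z\rangle$ and $\beta=z\,dz-(\gamma z+\delta\ell)\,d\ell$ with $\gamma\ne0$, which gives type V. ∎

## 3. Hirota–Kimura type discretization of the flows

By homogeneity we set $\epsilon=1$. We call $f$ *algebraically integrable* if it has two independent rational integrals. Its dynamical degree is $\lambda(f)=\lim(\deg f^n)^{1/n}$, and its algebraic entropy is $\log\lambda(f)$.

**Theorem 1.** *Let $f$ be the Kahan map of the flow associated with any pair $\alpha,\beta$.*

**(A)** *The map $f$ is algebraically integrable if and only if both forms are tame, or $V$ is linearly equivalent to one of:*

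1. *a flow with $\dot x=\dot y=0$;*
2. *the system* (3) *with $c_1=c_2=0$ and $\xi,\eta\in\mathbb Z$;*
3. *the system $\mathcal E_7$ with $\xi=-3,-5,-7,\dots$*

*In these cases $f$ preserves a rational volume form and two compatible Poisson structures.*

**(B)** *One has $\lambda(f)=1$ if and only if $f$ is as in* (A), *or $V$ is linearly equivalent to* (3), (4), *$\mathcal E_7$ or $\mathcal E_8$.*

**(C)** *In all other cases $\lambda(f)\ge\tau$, where $\tau=1.839\ldots$ is the real root of $t^3-t^2-t-1$. This bound is attained.*

To state the exact degrees, write
$$M=\sigma I+N,\qquad \operatorname{tr}N=0,\qquad N^2=m^2I,\qquad \Delta=\det M=\sigma^2-m^2 .$$
For a wild matrix, $\sigma\Delta\ne0$ and $N\ne0$. For type IV we put $q(u)=-2\,dK_0(Mu)$, so that $\dot z=\frac12q(u)$.

**Theorem 2.** (i) *For type* III, *$\lambda(f)=2$ unless one eigenvalue of $M$ is $-k$ times the other, for an integer $k\ge2$. In that case $\lambda(f)$ is the largest root of $t^{k+2}-2t^{k+1}+1$.*

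(ii) *For type* IV *with $\det K_0\ne0$, one has $\deg f^n=3^n$ for all $n$, unless $m\neq0$ and*
$$q(N^ku)=-(\sigma-\sqrt\Delta)^{2k}\,q(u)\tag{5}$$
*for some $k\ge1$. In that case the least such $k$ is at least $2$, and*
$$\sum_{n\ge0}\deg(f^n)\,t^n=\frac{1+t^{k+1}}{1-3t+t^{k+1}+t^{k+2}} .\tag{6}$$
*Then $\lambda(f)$ is the largest root of $t^{k+2}-3t^{k+1}+t+1$, and $2<\lambda(f)<3$.*

If $\alpha$ is wild and $\beta$ is simple, that is, $\beta=dK$ with $K$ nondegenerate, only $\mathcal E_7$, $\mathcal E_8$ and the cases of Theorem 2 occur. So $\lambda(f)$ is determined for all pairs with a simple member. Over $\mathbb R$, pairing any wild algebra with $\mathfrak{so}(3)$ always gives case (ii). Pairing $A_{3,7}$ with $\mathfrak{sl}(2,\mathbb R)$ gives $\lambda(f)\geq2$, because $M$ then has no real eigenform.

**Corollary.** *The map $d\mathcal E_9$ is algebraically integrable exactly for $\xi=0,\pm1$. For other $\xi$ one has $\deg f^n=3^n$, except when*
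$$\xi=-\tan^2\frac{j\pi}{4k},\qquad k\ge2,\quad\gcd(j,2k)=1,$$
*where* (6) *holds. None of these exceptional values is rational.*

**Proof:** Here $M=-\operatorname{diag}(1,\xi)$ and $K_0=\frac12(x^2+y^2)$, so the pair is tame exactly for $\xi=0,\pm1$. Condition (5) reads $\rho^k=-1$, where $\rho=(1+\sqrt\xi)^2/(1-\sqrt\xi)^2$. Putting $\sqrt\xi=i\tan\varphi$ gives $\rho=e^{4i\varphi}$, and hence the stated values.

If $\xi$ is rational, so is $\rho+\rho^{-1}=2(\xi^2+6\xi+1)/(1-\xi)^2$. This forces $k=2$ or $k=3$, that is, $\xi^2+6\xi+1=0$ or $\xi^2+14\xi+1=0$. Neither equation has a rational root. ∎

The proofs use three general facts.

**(F1)** The scheme (1) commutes with linear changes of variables, with restriction to invariant planes, and with projection onto closed subsystems. The last two operations do not increase $\deg f^n$.

**(F2)** Suppose $f$ extends a map $g$ by one coordinate, which transforms affinely with coefficients rational in the others. Then $\lambda(f)=\lambda(g)$. Indeed, composing the affine maps gives $\deg g^n\le\deg f^n\le C\sum_{j\le n}\deg g^j$.

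**(F3)** A birational map in dimension $d$ with $d-1$ independent rational integrals has $\lambda=1$. This is a special case of the product formula for dynamical degrees [9].

## 4. Discrete systems with zero entropy

An invariant volume form with dual trivector $\omega$, together with integrals $\hat H,\hat K$, gives compatible invariant Poisson structures $\omega\lrcorner\,d\hat H$ and $\omega\lrcorner\,d\hat K$ [4]. So for the last assertion of (A) it suffices to find a volume form.

### 4.1. Tame pairs and type I

If both forms are closed, two rational integrals and a rational invariant volume form are given in [5, §2.2]. If only one is closed, $V$ is tangent to a pencil of planes. On each plane it is a linear function times the Hamiltonian field of a quadratic polynomial. By [5, §§2.2–2.3], $f$ preserves each plane, and on it a rational integral and a rational area form, both rational in the parameter of the plane.

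For the remaining tame pairs, and for type I, $V$ has two integrals $H,K$, each a linear form or a ratio of linear forms. Their common level sets are lines, which $f$ preserves. On each line $V$ is a Riccati equation, with a traceless generator $L$, and $f$ is the Möbius map $I+2L$. Thus $f$ preserves $V$, and hence the volume form $\Omega$ defined by $V\lrcorner\,\Omega=dH\wedge dK$.

### 4.2. The triangular systems

For (3), $\mathcal E_7$ and $\mathcal E_8$, the variable $\nu=1/(2x)$ satisfies $\tilde\nu=\nu+1$. Applying (F2) twice gives $\lambda(f)=1$. To decide algebraic integrability we use a standard fact from summation theory [16].

**Lemma 2.** *Let $\theta$ be an automorphism of a rational function field $\mathbb K(Z)$ of characteristic zero, preserving $\mathbb K$, with $\theta Z=AZ+B$ and $A,B\in\mathbb K$. The transcendence degree of the invariants of $\mathbb K(Z)$ over those of $\mathbb K$ is at most one. If some invariant lies outside $\mathbb K$, then $\theta Z_0=AZ_0+B$ has a solution $Z_0\in\mathbb K$, and $A^j=\theta g/g$ for some $j\ne0$ and $g\in\mathbb K^*$.*

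**Proof:** The first assertion holds because $\mathbb K$ and the invariants of $\mathbb K(Z)$ are linearly disjoint over the invariants of $\mathbb K$.

Given an invariant outside $\mathbb K$, its monic numerator or denominator is a polynomial $P=Z^n+p_1Z^{n-1}+\cdots$ with $n\ge1$ and $\theta P=A^nP$. Comparing coefficients shows that $Z_0=-p_1/n$ is a solution. Now expand the invariant as $\sum h_j(Z-Z_0)^j$. Then $A^j\,\theta h_j=h_j$ for all $j$, and $h_j\ne0$ for some $j\ne0$. ∎

As in [14], put $Y=y/x$ and $Z=z/x$. By Lemma 2, two independent integrals require new invariants at both steps of the tower
$$\mathbb C(\nu)\subset\mathbb C(\nu,Y)\subset\mathbb C(\nu,Y,Z).$$
The second equation of (3) becomes
$$(\nu+\xi/2)\,\tilde Y=(\nu+1-\xi/2)\,Y-c_1 .$$
In a quotient $g(\nu+1)/g(\nu)$, the zeros and poles in each class modulo $\mathbb Z$ cancel in number. So the first step requires $\xi\in\mathbb Z$. If $\xi\ne1$, a shift of $y$ removes $c_1$. If $\xi=1$, a rational solution exists only for $c_1=0$, which excludes $\mathcal E_8$.

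Conversely, for $\xi\in\mathbb Z$ and $c_1=0$ we have the rational integral
$$\hat H=\frac{Y}{Y_\xi(\nu)},\qquad Y_\xi(\nu)=\frac{\Gamma(\nu+1-\xi/2)}{\Gamma(\nu+\xi/2)} .$$
By the symmetry between $y$ and $z$, the system (3) is therefore algebraically integrable exactly when it reduces to case (A2).

For $\mathcal E_7$ with $\xi\in\mathbb Z\setminus\{0\}$, the last equation is
$$(\nu-\tfrac12)\tilde Z=(\nu+\tfrac32)Z+2\xi Y\tilde Y .$$
Put $Z'=Z/(\nu^2-\frac14)$ and $s=\nu+\frac12$. Then
$$\tilde Z'-Z'=2\xi\hat H^2\,\frac{E(s)}{s^3-s},\qquad E(s)=Y_\xi(s-\tfrac12)\,Y_\xi(s+\tfrac12).$$
A second integral exists exactly when $E(s)/(s^3-s)=\Sigma(s+1)-\Sigma(s)$ for a rational function $\Sigma$. For this it is necessary that, in each order, the coefficients of the poles at the integers sum to zero [1].

Since $Y_\xi(-\nu)=\pm Y_\xi(\nu)$, the function $E$ is even. For $\xi$ even, and for $\xi\geq3$, the gamma function recurrence gives
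$$\lim_{s\to0}\frac{E(s+1)}{E(s)}=\frac{\xi-3}{\xi+1}\ne1 .\tag{7}$$
There are three cases besides $\xi=1$, which is $\mathcal E_1$.

- **$\xi$ even.** Then $E$ is finite and nonzero at the integers. The residues at $0,\pm1$ sum to $E(1)-E(0)$, which is nonzero by (7). There is no second integral.
- **$\xi\ge3$ odd.** Then $E$ has at most double poles, with leading coefficients $e_0\ne0$ at $0$ and $e_1$ at $\pm1$ (possibly $e_1=0$). The coefficients of the triple poles of $E/(s^3-s)$ sum to $e_1-e_0$, which is nonzero by (7). Again there is no second integral.
- **$\xi<0$ odd.** Then $E$ is a polynomial divisible by $s^3-s$, so a polynomial $\Sigma$ exists. The second integral is $\hat K=Z'-2\xi\hat H^2\Sigma$.

In cases (A2) and (A3), the form $d\nu\wedge d\hat H\wedge d\hat K$ is invariant, where $\hat K=Z/Y_\eta(\nu)$ in case (A2).

In case (A3), restore $\epsilon$ by putting $\nu=1/(2\epsilon x)$. After constant rescalings, $\hat H\to yx^{-\xi}$ and $\hat K\to xz+y^2$ as $\epsilon\to0$, and the volume form tends to $x^{-\xi-1}dx\wedge dy\wedge dz$. The two invariant brackets are thus deformations of those of $\mathcal E_7$. For example, $\xi=-3$ gives
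$$\hat H=\frac{x^3y}{(1-\epsilon^2x^2)(1-9\epsilon^2x^2)},\qquad \hat K=\frac{xz}{1-\epsilon^2x^2}+\frac{y^2(1-25\epsilon^2x^2)}{(1-\epsilon^2x^2)(1-9\epsilon^2x^2)} .$$

### 4.3. The system (4)

Take $\ell=y$, so that $\dot y=byz$ for an eigenvalue $b$ of $M$. The Kahan map of the $(y,z)$ subsystem has the integral $bz-\gamma y$ if $\delta=0$, and $(1-b^2z^2)/(1-b\delta y^2)$ if $\gamma=0$. Hence $\lambda(f)=1$ by (F3) and (F2).

The next lemma uses Ziglin's idea of passing to lowest order terms [22]; compare the resonance conditions in [10].

**Lemma 3.** *The Kahan map of* (4) *is not algebraically integrable.*

**Proof:** The $z$-axis consists of fixed points. To lowest order in $u$, the map is
$$(u,z)\mapsto(C(z)u,\,z),\qquad C(z)=(I-zM)^{-1}(I+zM).$$
The lowest order part $H^0$ of any rational integral $H$ is invariant under this map.

Suppose $M$ has distinct eigenvalues $a,b$. As $ab\ne0$ and $a\ne-b$, the multipliers $(1+az)/(1-az)$ and $(1+bz)/(1-bz)$ are multiplicatively independent. If instead $M$ is a Jordan block, so is $C(z)$, and its eigenvalue is nonconstant. In both cases, for very general $z$, the powers of $C(z)$ are Zariski dense in a group with an open orbit in the $u$-plane. So $H^0$ depends on $z$ alone.

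Suppose $P_1/P_0$ and $P_2/P_0$ are independent integrals, with $\deg P_i\le c$. The forms of degree $d$ in $P_0,P_1,P_2$ make up a space of dimension $(d+1)(d+2)/2$. Every nonzero element $P$ of it satisfies $P^0=r(z)(P_0^0)^d$ for some rational function $r$. Hence $P\mapsto P^0(u_0,z)$, for a generic fixed $u_0$, is an injective linear map into the polynomials in $z$ of degree at most $cd$. This is impossible for large $d$. ∎

## 5. Discrete systems with positive entropy

We use homogeneous coordinates $X=(u,z,w)$ on $\mathbb P^3$ and the linear maps
$$RX=(u,-z,w),\qquad UX=(Nu,\ w+\sigma z,\ -\Delta z-\sigma w),\qquad U^2=m^2I .$$
The discretization of $\dot u=zMu$ is $(w-zM)\tilde u=(\tilde w+\tilde zM)u$. Since $MN=\sigma M-\Delta I$, it is satisfied, for every scalar $t$, by
$$\tilde X=(I+tU)RX=\big(u+tNu,\ -z+t(w-\sigma z),\ w+t(\Delta z-\sigma w)\big).\tag{8}$$
For $\mu=\pm m$, the equation $URX=\mu RX$ defines the line
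$$L_\mu=\{Nu=\mu u,\ w=(\sigma-\mu)z\}.$$

### 5.1. A planar system

Let $g$ be the Kahan map of
$$\dot u=\ell(u)Mu,\qquad M\text{ wild},\quad \ell\text{ cyclic}.\tag{9}$$
For distinct eigenvalues, this is Zander's family [21] with one exponent equal to zero. We use the same method, and include the details because we need complex and repeated eigenvalues.

**Proof of Theorem 2(i):** By (F2) it suffices to find $\lambda(g)$. Put $z=\ell(u)$ and $v=\ell(Mu)$. Imposing $\tilde z=\ell(\tilde u)$ in (8) gives $t=2z/(w-v)$, so $g$ is the quadratic map
$$X\mapsto\big((w-v)I+2zU\big)RX .$$
Its base points are $P_*=\{z=0,\ w=v\}$ and the points $P_\mu$ where $L_\mu$ meets the plane $z=\ell(u)$. The base points $P_*',P_\mu'$ of $g^{-1}$ are their images under $w\mapsto-w$. Every contracted curve is sent to one of these.

The point $P_*'$ is a fixed point at which $g$ is regular. The point $P_\mu'$ lies on the invariant line $\Lambda_\mu=\{Nu=\mu u\}$. With $a=\sigma-\mu$ and $b=\sigma+\mu$, the map acts on this line by
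$$w/z\mapsto w/z-2b .$$
The only base point of $g$ on $\Lambda_\mu$ is $P_\mu$, at $w/z=a$, while $P'_\mu$ is at $w/z=-a$. So the orbit of $P_\mu'$ meets a base point exactly when $a=-kb$ for an integer $k\ge1$. If this happens for neither $\mu$, then $\deg g^n=2^n$.

Otherwise $k\ge2$, since $\sigma\ne0$. Only one $\mu$ is involved, and the three base points are distinct. The line contracted to $P_\mu'$ is $w-v=2\mu z$. It meets $\Lambda_\mu$ at $w/z=2b-a$, so it avoids the points $g^j(P'_\mu)$, $0\le j\le k$. The other two contracted lines meet $\Lambda_\mu$ only at $P_\mu$.

Blow up these $k+1$ points. On the resulting surface no curve is ever mapped to a point of indeterminacy, so $\lambda(g)$ is the spectral radius of the pull-back on the Picard group [8]. In terms of the line class $\mathcal H$ and the exceptional classes $\mathcal D_j$, the pull-back is
$$\mathcal H\mapsto2\mathcal H-\mathcal D_k,\qquad \mathcal D_j\mapsto \mathcal D_{j-1}\ \ (j\geq1),\qquad \mathcal D_0\mapsto\mathcal H .$$
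Its characteristic polynomial is $t^{k+2}-2t^{k+1}+1=(t-1)(t^{k+1}-t^k-\dots-1)$. ∎

The largest root increases with $k$ and equals $\tau$ for $k=2$. Thus $\lambda(g)\ge\tau$ for every system (9).

### 5.2. The cubic maps

**Proof of Theorem 2(ii):** We count degrees by following the contracted surfaces, in the spirit of [2, 3].

*Step 1: the form of the map.* Let $q(\cdot,\cdot)$ be the polarization of $q$, and put
$$q_N(u)=q(u,Nu),\qquad W=w^2-\Delta z^2-q_N(u),\qquad G^\pm=q(u)\pm2zw .$$
The remaining Kahan equation is $\tilde zw-z\tilde w=q(u,\tilde u)$. Substituting (8) reduces it to $tW=G^+$. Hence $f$ is given by the cubic forms
$$F(X)=(W\,I+G^+U)RX .\tag{10}$$
Let $\Gamma^\pm=\{W=G^\pm=0\}$. Then $F$ vanishes on $\Gamma^+$, and nowhere outside the curve
$$\mathcal B=\Gamma^+\cup L_m\cup L_{-m}.$$
Since $R$ reverses the flow, $f^{-1}=RfR$. So the base locus of $f^{-1}$ lies in $R\mathcal B$, and $R\Gamma^+=\Gamma^-$.

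By (8), $RX$ is proportional to $(I-tU)\tilde X$. By $f^{-1}=RfR$, it is also proportional to $(WI+G^-U)\tilde X$, with $W$ and $G^-$ evaluated at $\tilde X$. Therefore
$$\frac{G^-}{W}\circ f=-\frac{G^+}{W}.\tag{11}$$

The following lemma is proved in the Appendix.

**Lemma 4.** *Suppose $\det K_0\ne0$.*

(a) *The complete intersection $\Gamma^-$ is reduced. It is an irreducible quartic, except when $m\ne0$ and $q_N=0$. In that case it consists of two smooth conics, one in each plane $w=\pm\sqrt\Delta\,z$.*

(b) *Every fibre of the second projection of the graph of $f$ is contained in a line.*

*Step 2: the contracted surfaces.* Let $X_n$ be coprime forms representing $f^n$, of degree $d_n$, and write $F(X_n)=g_nX_{n+1}$. For an irreducible surface $D$, let $D_n$ be the closure of the image of its generic point under $f^n$. The equation of $D$ divides $g_n$ exactly when $F$ vanishes on $D_n$.

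By Lemma 4(b), no surface is contracted to a point. A contracted surface is therefore mapped onto a line $RL_\mu$ or onto a component $C$ of $\Gamma^-$.

The line $RL_\mu$ contains the point $(0,1,\mu-\sigma)$. Because $\sigma\Delta\ne0$, this point lies outside $\mathcal B\cup\Gamma^-$, and it is fixed by $f$. All later images of the line contain it. None of them lies in $\mathcal B$ or in $\Gamma^-$.

To follow $C$, observe from (10) that on the quadric $W=0$, away from $\mathcal B$, the map $f$ coincides with the linear map
$$T=UR .$$
Suppose $m=0$. Then $T$ has rank two and image $RL_0$. The irreducible quartic $\Gamma^-$ is not planar, so it differs from $\Gamma^+$ and is mapped onto $RL_0$. Hence no cancellation ever occurs, and $d_n=3^n$.

Suppose $m\ne0$. Then $T$ is invertible and $W\circ T=m^2W$. The images of $C$ are the curves $T^jC$, until one of them lies in $\mathcal B$. None of them is a line, so this can only happen through $T^jC\subset\Gamma^+$.

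Put $\zeta_\pm=w\pm\sqrt\Delta\,z$ and $\theta_\pm=-\sigma\pm\sqrt\Delta$. Then $\zeta_\pm\circ T=\theta_\pm\zeta_\pm$ and $\theta_+\theta_-=m^2$, and
$$W=\zeta_+\zeta_--q_N,\qquad G^-=q-\frac{\zeta_+^2-\zeta_-^2}{2\sqrt\Delta},\qquad G^+\circ T^j=q\circ N^j+\frac{\theta_+^{2j}\zeta_+^2-\theta_-^{2j}\zeta_-^2}{2\sqrt\Delta}.$$
The two conditions $q\circ N^j=-\theta_\pm^{2j}q$ are equivalent. Indeed, applying either one twice gives $\theta_\pm^{4j}=m^{4j}$, so that $\theta_+^{2j}=\theta_-^{2j}$.

If $\Gamma^-$ is irreducible, then $G^+\circ T^j$ vanishes on it exactly when it is a linear combination of $W$ and $G^-$. It has no term $\zeta_+\zeta_-$, so it must be a multiple of $G^-$, which gives both conditions. If $C$ is a conic, restriction to its plane gives one of them. In either case,
$$T^jC\subset\Gamma^+\iff\text{(5) holds with }k=j .\tag{12}$$
If (5) has no solution, we again get $d_n=3^n$. It fails for $k=0$. For $k=1$ it would give $(\sigma-\sqrt\Delta)^2=\pm m^2$, and hence $\sigma\Delta=0$.

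*Step 3: the degrees when* (5) *holds.* Let $k$ be minimal. The curves $T^jC$ with $0\le j<k$ do not lie in $\mathcal B$. Those with $0<j\le k$ do not lie in $R\mathcal B$. Otherwise we would have $T^jC=C$, since $T$ preserves the planes $\zeta_\pm=0$, and (12) would contradict minimality. So $f^k$ is a local isomorphism at the generic point of $C$, and maps $C$ onto a component $C^+$ of $\Gamma^+$.

At the generic point of $C^+$, the vectors $RX$ and $TX$ are independent. By (10), the base ideal of $f$ there is $(W,G^+)$, which is the ideal of $C^+$. So the graph of $f$ is locally the blow-up of $C^+$. Its exceptional divisor is mapped onto a surface, by Lemma 4(b) and because $C^+$ is not a line. In the same way, the surface contracted onto $C$ corresponds to the exceptional divisor of the blow-up of $C$.

Consequently, if $D_n=C$, then $f^n$ carries the order of vanishing along $D$ to the order of vanishing along $C$. Likewise $f^{n+k}$ carries it to the order along $C^+$, and $D_{n+k+1}$ is again a surface. Together with Step 2, this describes every sequence $(D_n)$. Up to constant factors, we obtain
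$$g_n=\gcd\big(W(X_n),G^+(X_n)\big),\qquad g_{n+k}=\gcd\big(W(X_n),G^-(X_n)\big),$$
and $g_n=1$ for $n\le k$.

Let $e_n=\deg g_n$. Evaluate (11) at $X_n$ and compare the degrees of the two sides in lowest terms. This gives $2d_{n+1}-e_{n+k+1}=2d_n-e_n$. Therefore
$$d_{n+1}=3d_n-e_n,\qquad e_{n+k+1}=4d_n-e_n,$$
with $d_0=1$ and $e_0=\dots=e_k=0$. Solving for the generating function gives (6).

The coefficients of (6) are positive, so its radius of convergence is the least positive zero of the denominator. Hence $\lambda(f)$ is the largest root of $t^{k+2}-3t^{k+1}+t+1$. This polynomial is negative at $t=2$ and positive for $t\ge3$. ∎

### 5.3. Proof of Theorem 1

Tame pairs were treated in section 4.1. By symmetry, we may assume that $\alpha$ is wild and apply Lemma 1. Types I and II, and the system (4), were treated in section 4. Type III, and type IV with $\det K_0\ne0$, have $\lambda(f)\ge\tau$ by Theorem 2. Equality holds for type III with eigenvalue ratio $-2$. The following cases remain.

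- **Type IV with $K_0=\kappa\ell^2$.** If $\kappa=0$ or $\ell$ is an eigenform, this is (4). Otherwise the plane $z=\sqrt{-2\kappa}\,\ell(u)$ is invariant and carries a system (9).
- **Type V with $\delta=0$.** If $\ell$ is an eigenform, this is (4). Otherwise the plane $z=\gamma\ell(u)$ is invariant and carries a system (9).
- **Type V with $\delta\ne0$.** Put $y=\ell(u)$. If $\ell$ is an eigenform, project onto $(y,z)$. If $\ell$ is cyclic, restrict $u$ to an eigenline of $M$. Either way we obtain $\dot y=byz$, $\dot z=by(\gamma z+\delta y)$ with $b\ne0$. This is a system (9), with the wild matrix $\left(\begin{smallmatrix}0&1\\ \delta&\gamma\end{smallmatrix}\right)$ and the cyclic form $by$.

By (F1), every remaining case other than (4) has $\lambda(f)\ge\tau$. By (F3), no map with $\lambda(f)>1$ is algebraically integrable. ∎

## 6. Diophantine integrability test

Suppose $V$ and $\epsilon$ are defined over $\mathbb Q$, and let $h$ be the logarithmic height on $\mathbb P^3$. The Diophantine entropy of a well-defined orbit is
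$$E(\mathbf x)=\limsup_{n\to\infty}\frac1n\log\max\{1,h(f^n\mathbf x)\}.$$
We use Halburd's test [12] in the entropy form stated in [14]: the map passes if $E$ vanishes on all rational orbits.

**Theorem 3.** *The supremum of $E$ over rational orbits is $\log\lambda(f)$. Thus the maps in Theorem* 1(B) *pass the test, and all the others fail it. For $d\mathcal E_9$ with rational $\xi\ne0,\pm1$, the supremum is $\log3$.*

For algebraic initial points, the first assertion is a general theorem of Matsuzawa and Xie [18]. We follow their argument, using the fixed point at the origin to obtain rational points.

**Proof:** The bound $E\le\log\lambda(f)$ is [17, Theorem 1.4]. For the converse, let $1<\lambda'<\lambda=\lambda(f)$. We need the following consequence of Xie's inequalities [20], established in the proof of [18, Theorem 3.1]. There exist an integer $r\ge1$, constants $A\ge\lambda'^{\,r}$, $0\le B<\lambda^r$ and $c$, and a nonzero polynomial $P$, such that
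$$\varphi(\mathbf x)=h(f^r\mathbf x)-B\,h(\mathbf x)-c$$
satisfies $\varphi(f^r\mathbf x)\ge A\varphi(\mathbf x)$ whenever $P(\mathbf x)\ne0$. Multiplying $P$ by its conjugates, we may assume that it has integer coefficients.

Choose $\mathbf y\in\mathbb Z^3$ at which the lowest homogeneous part of $P$ is nonzero. Choose a prime $p$ at which the coefficients of (1) are integral. For $s\geq1$ and $\mathbf x\in p^s\mathbb Z_p^3$, the map $f$ is defined and $f(\mathbf x)-\mathbf x\in p^{2s}\mathbb Z_p^3$. So $f$ preserves the ball $p^s\mathbf y+p^{2s}\mathbb Z_p^3$. For large $s$, the polynomial $P$ has no zero in this ball.

Take a line over $\mathbb Q$ through $p^s\mathbf y$ that avoids the base locus of $f^r$. On this line $h(f^r\mathbf x)=\deg(f^r)\,h(\mathbf x)+O(1)$, and $\deg f^r\ge\lambda^r>B$. Its rational points in the ball have unbounded height, so one of them has $\varphi(\mathbf x)>0$. For that point,
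$$h(f^{r(n+1)}\mathbf x)\ge A^n\varphi(\mathbf x)+c ,$$
and hence $E(\mathbf x)\ge\log\lambda'$. ∎

## 7. Concluding remarks

The flows associated with pairs of three-dimensional Lie–Poisson algebras fall into three classes under Kahan's method. The first gives bi-Hamiltonian maps with rational integrals. The second gives maps of zero entropy with fewer than two rational integrals. The third gives maps of entropy at least $\log\tau$.

The class is not determined by the analytic nature of the continuous solutions. For every integer $\xi$, all solutions of $\mathcal E_7$ are rational in time. Yet $d\mathcal E_7$ is algebraically integrable only for $\xi=0$, $\xi=1$ and negative odd $\xi$.

Two questions remain open. For type IV with $K_0$ the square of a cyclic form, and for type V with $\ell$ cyclic, we have only a lower bound for $\lambda(f)$. Also, Theorem 3 determines the supremum of the Diophantine entropy, but does not show that every Zariski dense orbit attains it.

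## Appendix: proof of Lemma 4

The linear map $K_0\mapsto q$ is invertible, because its eigenvalues are $-4a$, $-2(a+b)$ and $-4b$, where $a,b$ are the eigenvalues of $M$. It sends the square of an eigenform to a multiple of itself. So $\det K_0\ne0$ implies:

$(*)$ $\quad q$ is not a multiple of the square of an eigenform. In particular $q\neq0$.

**(a)** The curve $\Gamma^-$ meets $w=0$ in finitely many points. On $w=1$ we can eliminate $z=q/2$. This identifies $\Gamma^-$ with the affine part of the plane quartic
$$w^4-q_Nw^2-\tfrac14\Delta q^2=0 .$$
A polynomial $w^4+b_1w^2+b_2^2$ is reducible over a field of characteristic zero only if $b_1^2-4b_2^2$ or one of $-b_1\pm2b_2$ is a square. Here these three quantities are $Q_+Q_-$ and $Q_\pm$, where $Q_\pm=q_N\pm\sqrt{-\Delta}\,q$.

For $M=\operatorname{diag}(a,b)$ and $m=(a-b)/2$, the matrix entries of $q$ and $K_0$ satisfy
$$(q_{11},q_{12},q_{22})=-4(aK_{11},\sigma K_{12},bK_{22}),\qquad q_N=m(q_{11}x^2-q_{22}y^2).$$
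Therefore
$$\det Q_\pm=\Delta q_{12}^2-\sigma^2q_{11}q_{22}=-16\sigma^2\Delta\det K_0 .$$
By continuity, the equality of the outer terms holds for all $M$. So neither $Q_\pm$ is a square. Their product is a square only if they are proportional, that is, $q_N=\kappa q$ for a constant $\kappa$.

If $\kappa\ne0$ or $m=0$, the equation $q_N=\kappa q$ contradicts $(*)$. The only remaining possibility is $m\ne0$ and $q_N=0$. Then $q$ is a multiple of $xy$, and $W=w^2-\Delta z^2$, which gives two smooth conics. In all other cases the quartic is irreducible, and hence reduced.

**(b)** For fixed $\tilde X$, the fibre lies in the solution space of the linear system
$$(\tilde w+\tilde zM)u+zM\tilde u-w\tilde u=0,\qquad q(u,\tilde u)+z\tilde w-w\tilde z=0$$
for $X$. We show that this system has rank at least two.

If $\tilde u=0$, the first block is nonzero and involves only $u$. The last equation is nonzero and involves only $z,w$. So the rank is at least two.

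Suppose $\tilde u\neq0$ and the rank is one. Then $M\tilde u=a\tilde u$ for an eigenvalue $a$, and $\tilde w+\tilde zM$ has image in $\mathbb C\tilde u$. Hence $\tilde w=-b\tilde z$, where $b$ is the other eigenvalue. The coefficients of $(z,w)$ are proportional to $(a,-1)$ in the first block, and equal to $-\tilde z(b,1)$ in the last equation. Since $a+b\ne0$, this forces $\tilde z=\tilde w=0$.

The first block then has no terms in $u$, so $q(\cdot,\tilde u)$ must vanish. Thus $q$ has an eigenvector of $M$ in its kernel, which contradicts $(*)$. ∎
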